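\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Em}{E_{\mathrm{m}}}
\newcommand{\Ihd}{I_{h,\Delta}}
\newcommand{\gd}{g_{\Delta}}
\newcommand{\ydel}{y^\Delta}
\newcommand{\wto}{\rightharpoonup}

\title[Energy and shape of a sheet with a single disclination]
{Energy and shape of a thin elastic sheet with a single disclination:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Olbermann has determined the minimal elastic energy of a sheet of thickness $h$
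with one disclination up to an error of order $h^2$, and has shown that almost
minimizers converge to the circular cone as $h\to0$. We give a short,
self-contained proof of both results. The energy estimate follows from
Wirtinger's inequality and an identity in polar coordinates. The shape is
identified by a blow-up at the tip and a conservation law for the unit normal.
The developability theorem for Sobolev isometric immersions is not needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup and previous work}
Remove a sector from an elastic disc and glue the two edges together. The
resulting sheet has the metric of a cone, and the defect at its center is called
a disclination. The circular cone realizes this metric without stretching, but
its bending energy diverges logarithmically at the tip. Rounding off the tip on
the scale of the thickness $h$ leads to an energy of order $h^2\log\frac1h$. The
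question is whether any other configuration can do better, or equally well.

\medskip

Radially symmetric configurations were studied by M\"uller and Olbermann
\cite{MOsym}. Lower bounds without symmetry assumptions are due to Olbermann
\cite{O16,O17}, who gave the following answer in \cite{O18}: The rounded cone is
optimal up to $O(h^2)$, and all configurations that are optimal to this
precision converge to the cone. His lower bound combines the weak form of the
Hessian determinant with an isoperimetric inequality. The convergence is the
harder part. It starts from the theorem that $W^{2,2}$ isometric immersions of
flat domains are developable \cite{Ki,Pa,Ho}. The cone is cut open, the rulings
are continued across the cut, those that miss the tip are removed by a countable
sequence of flattening operations, and the equality cases in the lower bound are
analyzed.

\medskip

The purpose of this note is to reach the same conclusions more directly. For the
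energy, we write $|D^2y|^2$ in polar coordinates and apply Wirtinger's
inequality on each circle. Integration against one explicit weight then gives
all the estimates at once.

\medskip

For the shape, we do not construct any rulings. The remainder in our lower bound
shows that a limit of almost minimizers has the circular cone as a blow-up at
the tip. Hence it agrees with this cone on every segment from the tip that it
keeps straight. A conservation law shows that these segments fill the disc.
Besides Wirtinger's inequality, only textbook facts about Sobolev functions are
used.

\subsection{Statement of results}
Fix $0<\Delta<1$ and put $\kappa=\sqrt{1-\Delta^2}$. On the unit disc
$B_1\subset\R^2$, the circular cone and its metric are
\[
\ydel(x)=\kappa x+\Delta|x|e_3\,,\qquad
\gd(x)=\id_{2\times2}-\Delta^2\,\hat x^\bot\otimes\hat x^\bot\,,
\]
where $\hat x=x/|x|$ and $\hat x^\bot=(-x_2,x_1)/|x|$. For a deformation
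$y:B_1\to\R^3$ we write $g_y=Dy^TDy$, and define the membrane energy and the
total energy by
\[
\Em(y)=\int_{B_1}|g_y-\gd|^2\dd x\,,\qquad
\Ihd(y)=\Em(y)+h^2\int_{B_1}|D^2y|^2\dd x\,.
\]
The following are Theorems 1 and 2 of \cite{O18}, which correspond to the choice
$K=C_2$.

\begin{theorem}\label{thm:energy}
Let $C_1=5/(2\Delta^2)$. There is $C_2=C_2(\Delta)>0$ such that for all $0<h<1$,
\begin{equation}\label{eq:law}
2\pi\Delta^2h^2\Big(\log\frac1h-C_1\Big)\le\min_{y\in W^{2,2}(B_1;\R^3)}\Ihd(y)
\le2\pi\Delta^2h^2\Big(\log\frac1h+C_2\Big)\,.
\end{equation}
Let $K\ge0$ and $C_3=4\pi\Delta^2K+10\pi$. Every $y\in W^{2,2}(B_1;\R^3)$ with
\begin{equation}\label{eq:low}
\Ihd(y)\le2\pi\Delta^2h^2\Big(\log\frac1h+K\Big)
\end{equation}
satisfies
\begin{equation}\label{eq:apriori}
\Em(y)\le C_3h^2\,,\qquad
\int_{B_1\setminus B_R}|D^2y|^2\dd x\le2\pi\Delta^2\log\frac1R+C_3
\quad\text{for all }R\in(h,1)\,.
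\end{equation}
\end{theorem}

\begin{theorem}\label{thm:shape}
Let $y^h\in W^{2,2}(B_1;\R^3)$, $h\to0$, be a sequence that satisfies
\eqref{eq:low} with a fixed $K$. Then there are Euclidean motions $T_h$ such
that for every $0<\rho<1$,
\[
T_h\circ y^h\wto\ydel\quad\text{in }W^{2,2}(B_1\setminus B_\rho;\R^3)\,.
\]
\end{theorem}

As in \cite{O18}, a Euclidean motion is a map $v\mapsto Qv+v_0$ with
$Q\in O(3)$. Reflections have to be allowed, because they preserve the energy.

\subsection{Scientific context}
For the physics of disclinations and of stress focusing in thin sheets, see
\cite{SN,Wi}. Kupferman, Maor and Padilla-Garza have recently bounded the
bending energy of exact isometric immersions from below in terms of concentrated
curvature \cite{KMP25}. They have also proved the scaling $h^2\log\frac1h$ for
disclinations of either sign in three-dimensional elasticity \cite{KMP26}, with
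constants that do not match. These results do not contain the two theorems
above, for which we know of no proof other than that of \cite{O18}.

\medskip

A related problem is the d-cone, where the metric is flat and the singularity is
forced by boundary conditions. If the tip is pinned, lower bounds follow from
the fact that rays with maximally separated endpoints must be straight
\cite{BKN,MOcone}. We use the same fact in Section~\ref{sec:shape}. Conti and
Dondl \cite{CD} have treated the clamped d-cone with a free tip. They follow a
line integral along the image of $\partial B_r$ under the Gauss map, which can
vary with $r$ only through Gauss curvature. Our conserved quantity is of this
type. It carries an additional weight, which singles out the straight rays.

\subsection{Connection to convex integration and rigidity results}
By the theorem of Nash and Kuiper \cite{Na,Ku}, the membrane energy alone says
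almost nothing about the shape of a sheet. Rigidity comes from the Gauss
equation, which is available for $W^{2,2}$ maps. For a flat metric it says that
the differential of the normal has rank at most one. In the classical theory of
developable surfaces one observes that the Legendre transform $y-Dy\,x$ is then
constant along the level sets of the normal, cf.~\cite{HN}. Weak versions of the
rank condition are the basis of the Sobolev theory \cite{Ki,Pa,JP}. We borrow
these ideas, but only in the form of an integration by parts. The outcome is
Proposition~\ref{prop:rigid}, which says that an isometric immersion of the cone
is circular as soon as its bending energy exceeds that of $\ydel$ by a bounded
amount.

\subsection*{Notation}
We write $B_r=\{x\in\R^2:|x|<r\}$ and identify $\R^2$ with
$\R^2\times\{0\}\subset\R^3$. Norms of matrices and tensors are Euclidean. In
polar coordinates $x=r(\cos\theta,\sin\theta)$, we abbreviate
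\[
\dot f=r\,\partial_rf\,,\qquad f'=\partial_\theta f\,.
\]
These are the partial derivatives in the coordinates $(\log r,\theta)$.
Integrals in $\theta$ are over $[0,2\pi]$ unless indicated otherwise. To a
deformation $y$ we associate the vector fields
\[
a=Dy\,\hat x=\partial_ry\,,\qquad b=Dy\,\hat x^\bot=y'/r\,.
\]

\section{Proof of Theorem \ref{thm:energy}}

Wirtinger's inequality states that a $2\pi$-periodic $W^{1,2}$ function $f$ with
mean zero satisfies $\int|f'|^2\dd\theta\ge\int|f|^2\dd\theta$, with equality
only for $f=p\cos\theta+q\sin\theta$ with constant $p,q$. It is immediate from
the Fourier series of $f$, and it applies to $b=y'/r$ on almost every circle.
Hence
\begin{equation}\label{eq:W}
W_y(r):=\int\big(|\dot a|^2+2|\dot b|^2\big)\dd\theta
+\int\big(|b'|^2-|b|^2\big)\dd\theta
\end{equation}
is a sum of two nonnegative terms.

\begin{lemma}\label{lem:identity}
Let $y\in W^{2,2}_{\mathrm{loc}}(B_1\setminus\{0\};\R^3)$. For almost every
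$r\in(0,1)$,
\begin{equation}\label{eq:identity}
\int r^2|D^2y|^2\dd\theta
=\int\big(|a|^2-|b|^2-2\,b\cdot\dot b\big)\dd\theta+W_y(r)\,.
\end{equation}
\end{lemma}

\begin{proof}
The equality $\partial_\theta\partial_ry=\partial_r\partial_\theta y$ reads
\begin{equation}\label{eq:mixed}
a'=b+\dot b\,.
\end{equation}
Differentiating $Dy=a\otimes\hat x+b\otimes\hat x^\bot$, we find
\[
r\partial_rDy=\dot a\otimes\hat x+\dot b\otimes\hat x^\bot\,,\qquad
\partial_\theta Dy=(a'-b)\otimes\hat x+(a+b')\otimes\hat x^\bot\,,
\]
and therefore
\begin{equation}\label{eq:hess}
r^2|D^2y|^2=|\dot a|^2+2|\dot b|^2+|a+b'|^2\,.
\end{equation}
Expand the last square, and insert
\[
\int a\cdot b'\dd\theta=-\int a'\cdot b\dd\theta
=-\int\big(|b|^2+b\cdot\dot b\big)\dd\theta\,.\qedhere
\]
\end{proof}

\begin{remark}
For smooth $y$, the first term on the right of \eqref{eq:identity} equals
$2\sum_i\int_{B_r}\det D^2y_i\dd x$, the quantity that is estimated in
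\cite{O17,O18} by the isoperimetric inequality. Replacing that inequality by
Wirtinger's is Hurwitz's classical idea \cite{Hu}. Here it has the advantage of
producing the explicit remainder $W_y$. The observation that the first term is
controlled by the membrane energy alone is taken from \cite{O18}.
\end{remark}

The upper bound is the usual construction, see \cite{O17}.

\begin{lemma}\label{lem:upper}
The minimum in \eqref{eq:law} is attained and satisfies the stated upper bound.
\end{lemma}

\begin{proof}
Since $|Dy|^2=\operatorname{tr}g_y$, there is a numerical constant $C$ with
\begin{equation}\label{eq:coercive}
\int_{B_1}|Dy|^2\dd x\le C\big(1+\Em(y)\big)\,.
\end{equation}
So a minimizing sequence with mean zero is bounded in $W^{2,2}$. A subsequence
converges weakly in $W^{2,2}$ and strongly in $W^{1,4}$, and its limit is a
minimizer.

Fix a smooth $w:\R^2\to\R^3$ that agrees with $\ydel$ outside $B_1$, and let
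$y(x)=h\,w(x/h)$. Outside $B_h$ we have $y=\ydel$, hence $g_y=\gd$ and, by
\eqref{eq:hess}, $|D^2y|=\Delta/r$. Rescaling the integral over $B_h$, we get
\[
\Ihd(y)=h^2I_{1,\Delta}(w)+2\pi\Delta^2h^2\log\frac1h\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Let $y\in W^{2,2}(B_1;\R^3)$ and $h<R\le1$. The diagonal entries of $g_y-\gd$ in
the frame $(\hat x,\hat x^\bot)$ are $\e_1=|a|^2-1$ and $\e_2=|b|^2-\kappa^2$.
Lemma~\ref{lem:identity} and $W_y\ge0$ give
\begin{equation}\label{eq:circle}
\int r^2|D^2y|^2\dd\theta\ge2\pi\Delta^2+\int(\e_1-\e_2-\dot\e_2)\dd\theta\,.
\end{equation}
On $[h,R]$, consider the weight $\eta(r)=(1-h/r)(1-r/R)$. It vanishes at both
endpoints, takes values in $[0,1]$, and satisfies
\begin{gather*}
|\dot\eta-\eta|=\Big|\frac{2h}r-1-\frac hR\Big|\le1\,,\\
\int_h^R\eta\,\frac{\dd r}r
=\Big(1+\frac hR\Big)\log\frac Rh-2\Big(1-\frac hR\Big)\ge\log\frac Rh-2\,.
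\end{gather*}
Integrate \eqref{eq:circle} against $\eta\dd r/r$, and move the derivative from
$\e_2$ to $\eta$. This yields
\[
\int_{B_R}|D^2y|^2\dd x\ge2\pi\Delta^2\Big(\log\frac Rh-2\Big)
-\int_{B_R\setminus B_h}\frac{|\e_1|+|\e_2|}{r^2}\dd x\,.
\]
By Young's inequality, the last integral is at most
\[
\int_{B_R\setminus B_h}\Big(\frac{\e_1^2+\e_2^2}{2h^2}+\frac{h^2}{r^4}\Big)\dd x
\le\frac{\Em(y)}{2h^2}+\pi\,.
\]
Since $4\pi\Delta^2+\pi\le5\pi$, we arrive at
\begin{equation}\label{eq:master}
\frac{\Ihd(y)}{h^2}\ge2\pi\Delta^2\log\frac Rh-5\pi+\frac{\Em(y)}{2h^2}
+\int_{B_1\setminus B_R}|D^2y|^2\dd x\,.
\end{equation}
With $R=1$, this gives the lower bound in \eqref{eq:law} and, under the
assumption \eqref{eq:low}, the first estimate in \eqref{eq:apriori}. With $R<1$
it gives the second. Lemma~\ref{lem:upper} supplies the rest.
\end{proof}

\section{Proof of Theorem \ref{thm:shape}}\label{sec:shape}

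\subsection{Isometric immersions of a singular cone}
Let $\A$ be the set of all $y\in W^{1,2}(B_1;\R^3)$ that satisfy $g_y=\gd$
almost everywhere and belong to $W^{2,2}(B_1\setminus B_\rho;\R^3)$ for every
$0<\rho<1$. Such maps are $1$-Lipschitz, since $\gd\le\id_{2\times2}$, and they
satisfy
\begin{equation}\label{eq:frame}
|a|=1\,,\qquad|b|=\kappa\,,\qquad a\cdot b=0\,.
\end{equation}
For $y\in\A$, the right hand side of \eqref{eq:identity} is thus
$2\pi\Delta^2+W_y(r)$. We define the \emph{excess} of $y$ by
\begin{equation}\label{eq:excess}
X(y):=\sup_{0<\rho<1}\Big(\int_{B_1\setminus B_\rho}|D^2y|^2\dd x
-2\pi\Delta^2\log\frac1\rho\Big)=\int_0^1W_y(r)\,\frac{\dd r}r\,.
\end{equation}
Our aim is to show that finite excess characterizes the circular cone. The
following routine lemma will serve both for the blow-up at the tip and for the
limit $h\to0$.

\begin{lemma}\label{lem:compact}
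Let $y^k\in W^{1,2}(B_1;\R^3)$ be bounded in $L^2$, with $\Em(y^k)\to0$. Suppose
that for some $m\geq 0$ and all $0<\rho<1$,
\[
\limsup_{k\to\infty}\int_{B_1\setminus B_\rho}|D^2y^k|^2\dd x
\le2\pi\Delta^2\log\frac1\rho+m\,.
\]
Then a subsequence converges to some $y\in\A$ with $X(y)\le m$. The convergence
is strong in $L^2(B_1)$ and in each $W^{1,2}(B_1\setminus B_\rho)$, and weak in
each $W^{2,2}(B_1\setminus B_\rho)$.
\end{lemma}

\begin{proof}
By \eqref{eq:coercive}, the sequence is bounded in $W^{1,2}(B_1)$, and hence in
each $W^{2,2}(B_1\setminus B_\rho)$. Rellich's theorem and a diagonal argument
give the subsequence. Strong convergence of the gradients implies $g_y=\gd$, and
weak lower semicontinuity of the norm implies $X(y)\le m$.
\end{proof}

For $y\in\A$ with $y(0)=0$, we introduce the unit normal and the Legendre
transform,
\[
n=\kappa^{-1}a\times b\,,\qquad z=y-ra\,.
\]
Both are in $W^{1,2}_{\mathrm{loc}}(B_1\setminus\{0\};\R^3)$, and $|z|\le2r$.
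The next lemma is the key step. It exhibits a flux that is the same through
every circle, and that is carried entirely by the set $\{z=0\}$.

\begin{lemma}\label{lem:flux}
Let $y\in\A$ with $y(0)=0$. There is $J\in\R$ such that for almost every
$r\in(0,1)$,
\begin{equation}\label{eq:flux}
J=\int n_1n_2'\dd\theta=\int_{\{\theta\,:\,z(r,\theta)=0\}}n_1n_2'\dd\theta\,.
\end{equation}
\end{lemma}

\begin{proof}
We work in the coordinates $(\log r,\theta)$. For
$f,g\in W^{1,2}_{\mathrm{loc}}$, we have
\begin{equation}\label{eq:jacobian}
\dot fg'-f'\dot g=r\partial_r(fg')-\partial_\theta(f\dot g)
\end{equation}
in the sense of distributions. This is the product rule if $g$ is smooth, and
follows by approximation in general.

By \eqref{eq:frame} and \eqref{eq:mixed},
\[
a\cdot\dot a=b\cdot\dot b=0\,,\qquad
-\dot a\cdot b=a\cdot\dot b=a\cdot(a'-b)=0\,,\qquad
a\cdot b'=-a'\cdot b=-\kappa^2\,.
\]
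Thus $\dot a=Ln$ and $\dot b=Mn$ for scalar functions $L,M$, and $a'\cdot n=M$.
Put $N=b'\cdot n$. Since $a\cdot b'$ and $a\cdot\dot b$ are constant,
\eqref{eq:jacobian} gives the Gauss equation
\[
LN-M^2=\dot a\cdot b'-a'\cdot\dot b=0\,.
\]
Next we differentiate $z=y-ra$, as well as $n\cdot a=n\cdot b=0$ and $|n|=1$,
and obtain
\[
(\dot z,z')=-r\,n\otimes(L,M)\,,\qquad
(\dot n,n')=-a\otimes(L,M)-\kappa^{-2}\,b\otimes(M,N)\,.
\]
By the Gauss equation, $(L,M)$ and $(M,N)$ are linearly dependent. So at almost
every point, the gradients of the six components of $z$ and $n$ are multiples of
a single vector.

Let $\chi\in C^1(\R^3)$. By the chain rule, the left hand side of
\eqref{eq:jacobian} vanishes for $f=\chi(z)n_1$ and $g=n_2$. Testing with
functions of $r$ alone, we see that
\[
J_\chi=\int\chi(z)\,n_1n_2'\dd\theta
\]
is independent of $r$, outside a null set. Let $J$ be its value for
$\chi\equiv1$. If $\chi=1$ near the origin, then $\chi(z)=1$ on all small
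circles, because $|z|\le2r$. Hence $J_\chi=J$ for every such $\chi$. Now take a
sequence of such functions with values in $[0,1]$ that tends pointwise to the
indicator function of $\{0\}$. Dominated convergence gives \eqref{eq:flux}.
\end{proof}

\begin{proposition}\label{prop:rigid}
If $y\in\A$ and $X(y)<\infty$, then $y=T\circ\ydel$ for a Euclidean motion $T$.
\end{proposition}

\begin{proof}
We may assume $y(0)=0$.

\medskip

\emph{Step 1: Zero excess.} Suppose first that $X(y)=0$, so that $W_y=0$ almost
everywhere. By \eqref{eq:W}, $a$ and $b$ depend only on $\theta$, and $b$ gives
equality in Wirtinger's inequality. Thus $y=ra$ and $a'=b$, and there are
$c,p,q\in\R^3$ with
\[
a=c+p\cos\theta+q\sin\theta\,.
\]
From $|a'|=\kappa$ we get $|p|=|q|=\kappa$ and $p\cdot q=0$. Then $a\cdot a'=0$
gives $c\cdot p=c\cdot q=0$, and $|a|=1$ gives $|c|=\Delta$. So $y=Q\ydel$,
where $Q\in O(3)$ has the columns $p/\kappa$, $q/\kappa$, $c/\Delta$.

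\medskip

\emph{Step 2: Blow-up.} In the general case, let $y^k(x)=k\,y(x/k)$ for
$k\in\mathbb N$. Then $y^k\in\A$, $|y^k(x)|\le|x|$, and
\[
X(y^k)=\int_0^{1/k}W_y(r)\,\frac{\dd r}r\to0\,.
\]
By Lemma~\ref{lem:compact} with $m=0$ and Step 1, a subsequence converges to
$Q\ydel$ for some $Q\in O(3)$. After replacing $y$ by $Q^Ty$, we may assume that
the limit is $\ydel$. We are going to show that $y=\ydel$.

Let $n$, $z$ and $J$ be as in Lemma~\ref{lem:flux}. The normal of $y^k$ is
$n^k(x)=n(x/k)$, and that of $\ydel$ is $n^\Delta=\kappa e_3-\Delta\hat x$. On
$B_1\setminus B_{1/2}$, the gradients $Dy^k$ are bounded in
$L^\infty\cap W^{1,2}$ and converge in $L^2$. So $n^k\to n^\Delta$ there,
strongly in $L^2$ and weakly in $W^{1,2}$. Averaging the first equality in
\eqref{eq:flux} over radii in $(\frac1{2k},\frac1k)$, we obtain
\begin{equation}\label{eq:J}
J=\lim_{k\to\infty}2\int_{1/2}^1\int n^k_1\,(n^k_2)'\dd\theta\dd r
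=\int\Delta^2\cos^2\theta\dd\theta\,.
\end{equation}

\medskip

\emph{Step 3: Straight rays.} Let $Z=\{z=0\}$. For almost every $x\in Z$ we have
$|y(x)|=|ra|=|x|$. Since $y$ is $1$-Lipschitz and $y(0)=0$, it maps the segment
$[0,x]$ linearly onto $[0,y(x)]$. In particular, $y^k(x)=y(x)$ for all $k$.
Passing to the limit, we get
\[
y=\ydel\quad\text{almost everywhere on }Z\,.
\]
If two Sobolev functions agree on a measurable set, then so do their gradients,
almost everywhere \cite[Lemma 7.7]{GT}. Applied to $y$ and $\ydel$, this gives
$n=n^\Delta$ almost everywhere on $Z$. Applied to $n$ and $n^\Delta$, it then
gives $n_1n_2'=\Delta^2\cos^2\theta$ almost everywhere on $Z$. Comparing
\eqref{eq:flux} with \eqref{eq:J}, we conclude that for almost every $r$,
\[
\int_{\{\theta\,:\,z(r,\theta)\ne0\}}\Delta^2\cos^2\theta\dd\theta=0\,.
\]
Hence $Z$ has full measure in $B_1$, and $y=\ydel$.
\end{proof}

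\subsection{Proof of Theorem \ref{thm:shape}}

\begin{proof}
Choose $T_h$ so as to minimize $\|T\circ y^h-\ydel\|_{L^2(B_1)}$ among all
Euclidean motions $T$, and write $y^h$ for $T_h\circ y^h$. This does not change
the energy. By minimality, $y^h-\ydel$ has mean zero. Hence $y^h$ is bounded in
$L^2$, by \eqref{eq:apriori}, \eqref{eq:coercive} and Poincar\'e's inequality.

By \eqref{eq:apriori} and Lemma~\ref{lem:compact} with $m=C_3$, every
subsequence has a further subsequence that converges, in $L^2(B_1)$ and weakly
in each $W^{2,2}(B_1\setminus B_\rho)$, to some $y\in\A$ of finite excess.
Proposition~\ref{prop:rigid} gives $y=T\circ\ydel$ for a Euclidean motion $T$.
By minimality again,
\[
\|y^h-\ydel\|_{L^2(B_1)}\le\|T^{-1}\circ y^h-\ydel\|_{L^2(B_1)}
=\|y^h-y\|_{L^2(B_1)}\to0
\]
along this subsequence. Thus $y=\ydel$. Since the limit does not depend on the
subsequence, the whole sequence converges.
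\end{proof}

\begin{thebibliography}{99}

\bibitem{BKN}
J.~Brandman, R.~V. Kohn and H.-M. Nguyen.
Energy scaling laws for conically constrained thin elastic sheets.
\emph{J. Elasticity} 113 (2013), 251--264.

\bibitem{CD}
S.~Conti and P.~Dondl.
A logarithmic lower bound for clamped conical sheets.
arXiv:2612.00263, 2026.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger.
\emph{Elliptic partial differential equations of second order}.
Second edition, Springer, 1983.

\bibitem{HN}
P.~Hartman and L.~Nirenberg.
On spherical image maps whose Jacobians do not change sign.
\emph{Amer. J. Math.} 81 (1959), 901--920.

\bibitem{Ho}
P.~Hornung.
Approximation of flat $W^{2,2}$ isometric immersions by smooth ones.
\emph{Arch. Ration. Mech. Anal.} 199 (2011), 1015--1067.

\bibitem{Hu}
A.~Hurwitz.
Sur le probl\`eme des isop\'erim\`etres.
\emph{C. R. Acad. Sci. Paris} 132 (1901), 401--403.

\bibitem{JP}
R.~L. Jerrard and M.~R. Pakzad.
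Sobolev spaces of isometric immersions of arbitrary dimension and codimension.
arXiv:1405.4765, 2014.

\bibitem{Ki}
B.~Kirchheim.
\emph{Geometry and rigidity of microstructures}.
Habilitation thesis, Universit\"at Leipzig, 2001.

\bibitem{Ku}
N.~H. Kuiper.
On $C^1$-isometric imbeddings I, II.
\emph{Indag. Math.} 17 (1955), 545--556, 683--689.

\bibitem{KMP25}
R.~Kupferman, C.~Maor and D.~Padilla-Garza.
The Willmore energy and curvature concentration.
arXiv:2511.18982, 2025.

\bibitem{KMP26}
R.~Kupferman, C.~Maor and D.~Padilla-Garza.
Energy scaling laws for thin elastic sheets with topological defects.
arXiv:2608.23134, 2026.

\bibitem{MOsym}
S.~M\"uller and H.~Olbermann.
Almost conical deformations of thin sheets with rotational symmetry.
\emph{SIAM J. Math. Anal.} 46 (2014), 25--44.

\bibitem{MOcone}
S.~M\"uller and H.~Olbermann.
Conical singularities in thin elastic sheets.
\emph{Calc. Var. Partial Differential Equations} 49 (2014), 1177--1186.

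\bibitem{Na}
J.~Nash.
$C^1$ isometric imbeddings.
\emph{Ann. of Math.} 60 (1954), 383--396.

\bibitem{O16}
H.~Olbermann.
Energy scaling law for the regular cone.
\emph{J. Nonlinear Sci.} 26 (2016), 287--314.

\bibitem{O17}
H.~Olbermann.
Energy scaling law for a single disclination in a thin elastic sheet.
\emph{Arch. Ration. Mech. Anal.} 224 (2017), 985--1019.

\bibitem{O18}
H.~Olbermann.
The shape of low energy configurations of a thin elastic sheet with a single
disclination.
\emph{Anal. PDE} 11 (2018), 1285--1302. Theorem numbers refer to
arXiv:1702.06468.

\bibitem{Pa}
M.~R. Pakzad.
On the Sobolev space of isometric immersions.
\emph{J. Differential Geom.} 66 (2004), 47--69.

\bibitem{SN}
H.~S. Seung and D.~R. Nelson.
Defects in flexible membranes with crystalline order.
\emph{Phys. Rev. A} 38 (1988), 1005--1018.

\bibitem{Wi}
T.~A. Witten.
Stress focusing in elastic sheets.
\emph{Rev. Modern Phys.} 79 (2007), 643--675.

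\end{thebibliography}

\end{document}
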